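\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\oO}{\overline{\Omega}}

\title{The inverse source problem for general Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse source problem, Hessian equations, partial data, anisotropic Calder\'on problem.}
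\subjclass[2020]{35R30, 35J25, 35J60, 35J96}

\begin{document}

\begin{abstract}
We consider the recovery of $f$ in the elliptic equation $F(D^2u)=f$ from the Dirichlet-to-Neumann map, in any dimension $n\ge2$. For the entire class of Hessian operators of Caffarelli, Nirenberg and Spruck, we prove that the source is determined if and only if $F$ is not a function of the trace. No homogeneity is assumed, and the Neumann data are needed only on an arbitrary open part of the boundary. We also find the exact condition under which small perturbations of one boundary value on that part suffice.

For operators without rotational symmetry, one linearization determines the source when the level sets of $F$ have injective Gauss maps. Nonlinearity alone is not enough: in every dimension, uniqueness fails for some real analytic, concave, uniformly elliptic operator with nowhere flat level sets.
\end{abstract}

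\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the determination of the source term in
\begin{equation}\label{eq:main}
\begin{cases}
F(D^2u)=f&\text{in }\Omega,\\
u=\varphi&\text{on }\p\Omega,
\end{cases}
\end{equation}
from boundary measurements. Throughout, $n\ge2$, $\Omega\subset\R^n$ is a bounded connected open set with smooth boundary and outer unit normal $\nu$, and $f\in C^\infty(\oO)$. Measurements are made on an arbitrary nonempty open set $\Sigma\subset\p\Omega$.

Let $\cS$ be the space of real symmetric $n\times n$ matrices, with inner product $M:N=\tr(MN)$. A matrix is \emph{scalar} if it is a multiple of $I$. By an \emph{elliptic operator} we mean a smooth function $F$ on an open convex set $\cA\subset\cS$ whose gradient $DF(M)\in\cS$ is everywhere positive definite. It is \emph{invariant} if $\cA$ and $F$ are preserved by $M\mapsto QMQ^T$ for all $Q\in O(n)$. A function $u\in C^\infty(\oO)$ is \emph{admissible} if $D^2u(x)\in\cA$ for all $x\in\oO$.

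Problem \eqref{eq:main} has at most one admissible solution $u_\varphi$. Let $\cD_f\subset C^\infty(\p\Omega)$ be the set of data for which it exists. The Dirichlet-to-Neumann (DN) map is
\[
\Lambda_f:\cD_f\to C^\infty(\p\Omega),\qquad \varphi\mapsto\p_\nu u_\varphi|_{\p\Omega}.
\]
\begin{enumerate}[label=\textbf{(IP)}]
\item For which operators $F$ does $\Lambda_f$ determine $f$?
\end{enumerate}
The Laplacian is not one of them, because $f$ and $f+\Delta w$ have the same DN map whenever $w\in C_c^\infty(\Omega)$.

The standard setting for \eqref{eq:main} is that of Caffarelli, Nirenberg and Spruck \cite{CNS}.

\begin{assumption}\label{ass:CNS}
The set $\Gamma\subset\R^n$ is an open convex symmetric cone containing $\Gamma_+=(0,\infty)^n$. Writing $\lambda(M)$ for the eigenvalues of $M$, we have $\cA=\{M:\lambda(M)\in\Gamma\}$ and $F(M)=\widetilde f(\lambda(M))$, where $\widetilde f\in C^\infty(\Gamma)$ is symmetric. Moreover:
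\begin{enumerate}[(i)]
\item $\widetilde f$ is concave and $\p_{\lambda_i}\widetilde f>0$ for all $i$;
\item there is $\overline f>0$ with $\limsup_{\lambda\to\lambda_0}\widetilde f(\lambda)\le\overline f$ for all $\lambda_0\in\p\Gamma$;
\item given $C>0$ and a compact $K\subset\Gamma$, there is $R>0$ such that, on $K$,
\[
\widetilde f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)\ge C,\qquad \widetilde f(R\lambda)\ge C;
\]
\item for some $T>0$, the principal curvatures of $\p\Omega$ with respect to the inner normal satisfy $(\kappa_1,\dots,\kappa_{n-1},T)\in\Gamma$ everywhere.
\end{enumerate}
A source $f$ is called \emph{admissible} if $\min_{\oO}f>\overline f$.
\end{assumption}

In this setting $F$ is a concave invariant elliptic operator, and $\cD_f=C^\infty(\p\Omega)$ for every admissible source \cite[Theorem~2]{CNS}.

Lin, Lin and Wang \cite{LLW} proved that the full DN map determines $f$ under the following further hypotheses. The domain is planar and simply connected, and $f|_{\p\Omega}$ is known. The operator $F$ is homogeneous of degree $m\ne1$, the map $DF$ is injective, and $D^2F$ is nowhere proportional to $DF\otimes DF$. Our main theorem removes all of these hypotheses and shows that the Laplacian is the only exception.

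\begin{theorem}\label{thm:main}
Let $n\ge2$, let Assumption~\ref{ass:CNS} hold, and let $f_1,f_2$ be admissible sources.
\begin{enumerate}[label={\rm(\roman*)}]
\item Suppose that $F$ is not a function of $\tr M$. If
\begin{equation}\label{eq:same}
\Lambda_{f_1}(\varphi)=\Lambda_{f_2}(\varphi)\quad\text{on }\Sigma
\end{equation}
for all $\varphi\in C^\infty(\p\Omega)$, then $f_1=f_2$ in $\oO$.
\item Fix $\phi\in C^\infty(\p\Omega)$ and a quadratic form $q\ne0$ with $D^2q\in\p\cA$. In {\rm(i)} it is enough to have \eqref{eq:same} for
\[
\varphi=\phi+tq+h,\qquad t\ge0,\quad h\in C_c^\infty(\Sigma).
\]
If $n=2$ or $\Gamma=\Gamma_+$, the data with $t=0$ are enough.
\item If $F$ is a function of $\tr M$, then every admissible source shares its full DN map with another admissible source.
\end{enumerate}
\end{theorem}

The second result uses only small perturbations, supported in $\Sigma$, of a single boundary value. It needs no concavity and no condition on the shape of $\Omega$, and the operator may be unknown. Fix $\alpha\in(0,1)$. When there are two operators, $\cD_{f_j}$, $\Lambda_{f_j}$ and $u^{(j)}_\varphi$ refer to the equation $F_j(D^2u)=f_j$.

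\begin{theorem}\label{thm:local}
Let $n\ge2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $F_1,F_2$ be invariant elliptic operators, neither of which is a function of $\tr M$ on any open ball of its domain. Let $\phi\in\cD_{f_1}\cap\cD_{f_2}$. Suppose that \eqref{eq:same} holds for all $\varphi=\phi+h$ with $h\in C_c^\infty(\Sigma)$ sufficiently small in $C^{4,\alpha}$. Then $u^{(1)}_\varphi=u^{(2)}_\varphi$ for these $\varphi$. In particular, $f_1=f_2$ if $F_1=F_2$.
\item If an elliptic operator $F$ is a function of $\tr M$ on some open ball, there are $f_1\ne f_2$ and $\phi\in\cD_{f_1}\cap\cD_{f_2}$ such that $\Lambda_{f_1}=\Lambda_{f_2}$ near $\phi$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $\sigma_k$ be the $k$th elementary symmetric function of the eigenvalues. Theorem~\ref{thm:main} applies to inhomogeneous operators such as $(\sigma_k+\sigma_1\sigma_k)^{1/(k+1)}$, $2\le k\le n$, on the G{\aa}rding cone $\Gamma_k$. Theorem~\ref{thm:local}(i) applies to every real analytic invariant elliptic operator that is not a function of the trace. This includes $\sigma_k$ for $k\ge2$, the quotients $\sigma_k/\sigma_l$ for $1\le l<k$, and the Lagrangian phase $\sum_i\arctan\lambda_i$, with no restriction on the range of the phase.
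\end{example}

The remaining two theorems do not assume invariance. We write $\Lambda_f'(\phi)$ for the derivative of the DN map at $\phi$.

\begin{theorem}\label{thm:one}
Let $F$ be an elliptic operator whose level sets have injective Gauss maps, that is,
\begin{equation}\label{eq:gauss}
F(M)=F(M'),\quad DF(M)=c\,DF(M'),\quad c>0\quad\Longrightarrow\quad M=M'.
\end{equation}
Let $\phi\in\cD_{f_1}\cap\cD_{f_2}$. If $\Lambda_{f_1}(\phi)=\Lambda_{f_2}(\phi)$ on $\p\Omega$, and $\Lambda'_{f_1}(\phi)h=\Lambda'_{f_2}(\phi)h$ on $\Sigma$ for all $h\in C_c^\infty(\Sigma)$, then $f_1=f_2$.
\end{theorem}

Condition \eqref{eq:gauss} holds for every concave $F$ whose level sets contain no segments. It also holds for the operators of \cite{LLW}. For them, homogeneity and injectivity of $DF$ give $M=tM'$ with $t>0$, and $F(M)=F(M')>0$ gives $t=1$. Thus their conclusion already follows from one solution and the first linearization at it.

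These results might suggest that any nonlinearity forces uniqueness. This is false.

\begin{theorem}\label{thm:general}
Let $n\ge2$. Consider smooth concave operators $F:\cS\to\R$ satisfying $C^{-1}I\le DF\le CI$ for some $C>0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $F$ is not constant on any line in $\cS$, then $\Lambda_{f_1}=\Lambda_{f_2}$ implies $f_1=f_2$.
\item For every $\Omega$ there are such an operator $F$ and positive sources $f_1\ne f_2$ with $f_1-f_2\in C_c^\infty(\Omega)$ and $\Lambda_{f_1}=\Lambda_{f_2}$. The operator can be chosen real analytic and such that no open piece of a level set lies in a hyperplane.
\end{enumerate}
\end{theorem}

\begin{remark}
We leave one partial data question open. Suppose that $n\ge3$, $\Gamma\ne\Gamma_+$, and $F$ is a function of the trace on some ball but not on all of $\cA$. We do not know whether the data with $t=0$ then suffice in Theorem~\ref{thm:main}(ii). In all other cases they do, by that theorem and Theorem~\ref{thm:local}.
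\end{remark}

\medskip
\noindent\textbf{Ideas of the proof.}
Uniqueness theorems for linear equations show that the two linearized operators are proportional at each measured boundary value. Consequently $w=u_\varphi^{(1)}-u_\varphi^{(2)}$ does not depend on $\varphi$. The problem is to prove that $w=0$, and we have two ways of doing so.

For an invariant operator, $DF(M)$ commutes with $M$. Hence $DF(D^2u_\varphi)$ commutes with $D^2w$ for every $\varphi$. By varying the data on $\Sigma$ we rotate $D^2u_\varphi(x)$ infinitesimally while $D^2w(x)$ stays fixed. This forces one of the two commuting matrices to be scalar. Under Assumption~\ref{ass:CNS}, it follows that the Hessians of all measured solutions are uniformly bounded wherever $D^2w$ is not scalar. Large boundary data rule this out.

Without invariance, we show that $D^2w=0$ wherever $f_1=f_2$. The restriction of $D^2w$ to $\{f_1>f_2\}$ is then itself the Hessian of a compactly supported subsolution, which must vanish. The counterexample comes from a function $w\in C_c^\infty(\R^n)$ for which $\p_1^2w$ is a smooth multiple of $\Delta w$.

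\medskip
\noindent\textbf{Earlier literature.}
Linearization of a nonlinear DN map is due to Isakov \cite{Isa}. For semilinear equations, the additive gauge $u\mapsto u+w$ and its removal were studied in \cite{Sun,LL24,JNS}. We follow this line of work in showing that the difference of solutions is independent of the data.

Liimatainen and Lin \cite{LL25} recovered the source in the planar Monge--Amp\`ere equation, and \cite{LLW} treated the homogeneous planar operators described above. C\^arstea and Ghosh \cite{CG} solved the Monge--Amp\`ere problem in all dimensions with large boundary data, and Lin \cite{Lin1} used large data for the $k$-Hessian equations. Uhlmann and Zimmermann studied the Monge--Amp\`ere problem by linearization \cite{UZ1} and recovered rough sources \cite{UZ2}. In these works the operator acting on the Hessian is homogeneous. The idea of differentiating the proportionality of the linearized coefficients with respect to the boundary value is taken from \cite{LLW}.

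Our uniqueness proofs rest on one deep linear result, which we quote as Theorem~\ref{thm:calderon}. For $n=2$ it is due to Imanuvilov, Uhlmann and Yamamoto \cite{IUY}. For $n\ge3$ it comes from the recent preprint of C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}, which builds on the solution of the smooth anisotropic Calder\'on problem in \cite{OAI}. Lin \cite{Lin2} has applied \cite{CFKU} to determine quasilinear equations in divergence form up to gauge. Our contribution is the removal of the gauge for fully nonlinear equations, together with the examples where it cannot be removed.

\medskip
\noindent\textbf{Organization of the article.}
Section~\ref{sec:prel} collects facts about the direct problem. Section~\ref{sec:first} produces the function $w$, and Section~\ref{sec:second} contains the rotation argument. Section~\ref{sec:inverse} proves Theorems~\ref{thm:main}, \ref{thm:local}, \ref{thm:one} and \ref{thm:general}(i). Theorem~\ref{thm:general}(ii) is proved in Section~\ref{sec:counter}.

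\section{Preliminaries}\label{sec:prel}

\subsection{The well-posedness}
Since $\cA$ is convex, any two admissible functions $u,u'$ satisfy
\begin{equation}\label{eq:mean}
\begin{gathered}
F(D^2u)-F(D^2u')=\overline a:D^2(u-u'),\\
\overline a=\int_0^1DF\big(sD^2u+(1-s)D^2u'\big)\,ds.
\end{gathered}
\end{equation}
The matrix $\overline a$ is smooth and positive definite on $\oO$.

\begin{proposition}\label{prop:wp}
Let $F$ be an elliptic operator.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $u,u'$ are admissible, $F(D^2u)\ge F(D^2u')$ in $\Omega$ and $u\le u'$ on $\p\Omega$, then $u\le u'$ in $\Omega$.
\item The set $\cD_f$ is open in $C^\infty(\p\Omega)$ for the $C^{4,\alpha}$ norm, and $\varphi\mapsto u_\varphi$ is smooth for the $C^{4,\alpha}$ norms. Its derivative in the direction $h$ is the solution $v$ of
\[
DF(D^2u_\varphi):D^2v=0\ \text{ in }\Omega,\qquad v=h\ \text{ on }\p\Omega.
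\]
\item For the operators in Theorem~\ref{thm:general}, $\cD_f=C^\infty(\p\Omega)$ for every $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:mean} and the maximum principle. By Schauder theory, the differential of $u\mapsto(F(D^2u),u|_{\p\Omega})$ at an admissible function is an isomorphism from $C^{4,\alpha}(\oO)$ onto $C^{2,\alpha}(\oO)\times C^{4,\alpha}(\p\Omega)$. The inverse function theorem and elliptic regularity give (ii). Part (iii) is the Evans--Krylov existence theorem; see \cite[Chapter~17]{GT} and \cite[Chapter~9]{CC}.
\end{proof}

\subsection{Two consequences of concavity}

\begin{lemma}\label{lem:concave}
Let Assumption~\ref{ass:CNS} hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $DF(M):N>0$ for all $M,N\in\cA$. Consequently $\tr M>0$ and $F(M+N)\ge F(M)$ for $M\in\cA$ and $N\in\overline\cA$.
\item If $F$ is not a function of the trace, then for every $c_0>0$ the set
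\[
\{M\in\cA:\ |F(M)|\le c_0,\ DF(M)\text{ is scalar}\}
\]
is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Concavity gives $F(RN)\le F(M)+DF(M):(RN-M)$ for all $R>0$. The left side is unbounded above by Assumption~\ref{ass:CNS}(iii), so $DF(M):N>0$. Since $DF(I)$ is a positive scalar matrix, the trace is positive on $\cA$. The last assertion follows by integration, as $\cA+\overline\cA\subset\cA$.

(ii) The slices of $\cA$ of constant trace are convex. Hence there is $M_*\in\cA$ for which $A=DF(M_*)$ is not scalar. Let $P\ne0$ be trace free. The function $Q\mapsto A:QPQ^T$ has mean zero on $O(n)$. It is not constant: we can make $A$ and $QPQ^T$ diagonal in one basis, each with distinct first two entries, and interchanging these entries of $QPQ^T$ changes the value. Its minimum is therefore negative. By compactness there is $c>0$ such that
\begin{equation}\label{eq:orbit}
\min_{Q\in O(n)}A:QPQ^T\le-c|P|\qquad\text{whenever }\tr P=0.
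\end{equation}

Let $M=sI+P$, with $\tr P=0$, belong to the set in (ii). Then $s>0$, and
\[
F(sI)\le F(M)-DF(M):P=F(M)\le c_0 .
\]
As $s\mapsto F(sI)$ is increasing and unbounded above, this bounds $s$. For every $Q\in O(n)$,
\[
-c_0\le F(QMQ^T)\le F(M_*)+A:(sI-M_*)+A:QPQ^T.
\]
Now \eqref{eq:orbit} bounds $|P|$.
\end{proof}

\section{The first linearization}\label{sec:first}

Let $a_1,a_2\in C^\infty(\oO;\cS)$ be positive definite and put $L_j=a_j:D^2$. Let $v_j^h$ solve $L_jv=0$ with boundary value $h$. In the first two subsections we assume that
\begin{equation}\label{eq:linsame}
\p_\nu v_1^h=\p_\nu v_2^h\ \text{ on }\Sigma\qquad\text{for all }h\in C_c^\infty(\Sigma).
\end{equation}
Let $d$ be the distance to $\p\Omega$. Multiplying $a_j$ by a positive function does not affect \eqref{eq:linsame}, so we arrange that $a_j\nabla d\cdot\nabla d=1$ near $\p\Omega$.

\subsection{Boundary determination}
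The following argument is of the classical type \cite{KV,LU}.

\begin{lemma}\label{lem:boundary}
With this normalization, $a_1-a_2$ vanishes to infinite order on $\Sigma$.
\end{lemma}

\begin{proof}
Use normal coordinates $(s,t)$, where $s\in\R^{n-1}$ is a chart in $\Sigma$ and $t=d$. Then
\[
L_j=\p_t^2+2\beta_j\cdot\nabla_s\p_t+\gamma_j:D_s^2+X_j.
\]
The vector field $X_j$ has coefficients $a_j:D^2t$ and $a_j:D^2s_i$, which contain no derivatives of $a_j$. Fix $\xi\in\R^{n-1}\setminus\{0\}$ and a cutoff $\chi(s)$ supported in the chart. Put $T=\tau t$, with $\tau$ large. Taylor expansion of the coefficients in $t$ gives
\[
e^{-i\tau s\cdot\xi}L_j\big(e^{i\tau s\cdot\xi}W(s,\tau t)\big)\sim\sum_{l\ge0}\tau^{2-l}(\cL_{j,l}W)(s,\tau t).
\]
Here $\cL_{j,l}$ is a differential operator in $(s,T)$ with coefficients polynomial in $T$. With $\beta_j,\gamma_j$ evaluated at $t=0$,
\[
\cL_{j,0}=(\p_T+\zeta_j)(\p_T-\overline{\zeta_j}),\qquad
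\zeta_j=\sqrt{\gamma_j\xi\cdot\xi-(\beta_j\cdot\xi)^2}+i\beta_j\cdot\xi .
\]
Ellipticity gives $\operatorname{Re}\zeta_j>0$.

Consider functions $P(s,T)e^{-\zeta_jT}$, where $P$ is a polynomial in $T$ with smooth coefficients supported in $\supp\chi$. Every $\cL_{j,l}$ preserves this class. The operator $\cL_{j,0}$ acts on $P$ as $\p_T^2-2\operatorname{Re}\zeta_j\,\p_T$, which maps the polynomials vanishing at $0$ bijectively onto all polynomials. We can thus define functions in this class by $W_{j,0}=\chi e^{-\zeta_jT}$ and
\[
\cL_{j,0}W_{j,m}=-\sum_{l=1}^m\cL_{j,l}W_{j,m-l},\qquad W_{j,m}(s,0)=0\qquad(m\ge1).
\]
Multiply $e^{i\tau s\cdot\xi}\sum_{m\le N}\tau^{-m}W_{j,m}(s,\tau t)$ by a fixed cutoff in $t$ equal to one near $0$. The result has boundary value $h=\chi e^{i\tau s\cdot\xi}$, and $L_j$ maps it to a function that is uniformly $O(\tau^{1-N})$. By the global $W^{2,p}$ estimate with $p>n$, it differs from $v_j^h$ by $O(\tau^{1-N})$ in $C^1(\oO)$. Since $N$ is arbitrary, \eqref{eq:linsame} implies
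\begin{equation}\label{eq:coeff}
\p_TW_{1,m}(s,0)=\p_TW_{2,m}(s,0)\qquad\text{for all }m\ge0.
\end{equation}

For $m=0$ this gives $\zeta_1=\zeta_2=:\zeta$ for every $\xi$, and hence $a_1=a_2$ at $t=0$. Suppose that $a_1-a_2=O(t^k)$ in the chart for some $k\ge1$. Let $\dot\beta(s)$ and $\dot\gamma(s)$ be the coefficients of $t^k$ in $\beta_1-\beta_2$ and $\gamma_1-\gamma_2$. Then $\cL_{1,l}=\cL_{2,l}$ for $l<k$, and
\[
\cL_{1,k}-\cL_{2,k}=T^k\big(2i(\dot\beta\cdot\xi)\p_T-\dot\gamma\xi\cdot\xi\big).
\]
Therefore $Y=W_{1,k}-W_{2,k}$ satisfies
\[
\cL_{1,0}Y=\big(2i\zeta\,\dot\beta\cdot\xi+\dot\gamma\xi\cdot\xi\big)\chi\,T^ke^{-\zeta T},
\]
and $Y=\p_TY=0$ at $T=0$ by \eqref{eq:coeff}. Multiply by $e^{-\overline\zeta T}$ and integrate over $T>0$. The left side gives zero after integration by parts. As $\chi$ is arbitrary, $2i\zeta\,\dot\beta\cdot\xi+\dot\gamma\xi\cdot\xi=0$. The imaginary part gives $\dot\beta=0$, and then $\dot\gamma=0$. Thus $a_1-a_2=O(t^{k+1})$, and the lemma follows by induction.
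\end{proof}

\subsection{Interior recovery up to a conformal factor}
We use the following special case of known results.

\begin{theorem}[\cite{IUY} for $n=2$, {\cite[Theorem~1.1]{CFKU}} for $n\ge3$]\label{thm:calderon}
Assume that \eqref{eq:linsame} holds and that $a_1-a_2$ vanishes to infinite order on $\Sigma$. Let $\Sigma'\Subset\Sigma$ be a coordinate ball. Then there are a $C^2$ diffeomorphism $\Phi$ of $\oO$ and nowhere vanishing complex functions $\mu\in C^2(\oO)$ and $\vartheta\in C(\oO)$ such that $\Phi=\mathrm{id}$ and $\mu=1$ on $\Sigma'$, and
\begin{equation}\label{eq:conj}
L_1\big(\mu\,(v\circ\Phi)\big)=\vartheta\,(L_2v)\circ\Phi\qquad\text{for all }v\in C^2(\oO).
\end{equation}
\end{theorem}

To compare this with the cited statements, put $g_j=a_j^{-1}$. Then $L_j=\Delta_{g_j}-Z_j$ for a smooth vector field $Z_j$, and the pairs $(g_j,Z_j)$ agree to infinite order on $\Sigma$. For such operators in the plane, the main theorem of \cite{IUY} says that the Cauchy data on $\Sigma'$ of solutions vanishing on $\p\Omega\setminus\Sigma'$ determine the operator up to three transformations. These are multiplication by a positive function, a diffeomorphism fixing $\Sigma'$, and conjugation by a nonvanishing function equal to one on $\Sigma'$. This is \eqref{eq:conj}.

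For $n\ge3$, the operator $-L_j$ is a magnetic Schr\"odinger operator with metric $g_j$, complex magnetic potential $A_j=\frac i2g_j(Z_j,\cdot)$ and a suitable smooth electric potential. The Neumann datum in \cite{CFKU} is the density $(\p_{\nu_g}v+iA(\nu_g)v)\,dS_g$. On $\Sigma$ this is the same function of $(v,\nabla v)$ for $j=1,2$, so the local Cauchy data sets coincide. Theorem~1.1 and formula~(1.4) of \cite{CFKU} then give \eqref{eq:conj} with $\mu=c\kappa$ and $\vartheta=c^{(n+2)/(n-2)}\kappa$. Here $c>0$ and $\kappa\ne0$ are smooth and equal to one on $\Sigma'$.

The diffeomorphism and the conjugation are trivial in our case, because affine functions solve both equations. For full data on simply connected planar domains, the next result is \cite[Theorem~1.4]{LL25}.

\begin{proposition}\label{prop:conformal}
If \eqref{eq:linsame} holds, then $a_1=c\,a_2$ for a positive function $c\in C^\infty(\oO)$.
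\end{proposition}

\begin{proof}
By Lemma~\ref{lem:boundary}, Theorem~\ref{thm:calderon} applies. The map $\Phi$ preserves $\p\Omega\setminus\Sigma'$. For $h\in C_c^\infty(\Sigma')$, the function $\mu\,(v_2^h\circ\Phi)$ is therefore a solution for $L_1$ with boundary value $h$, so it equals $v_1^h$. Taking normal derivatives at $p\in\Sigma'$ and using \eqref{eq:linsame}, we get
\begin{equation}\label{eq:jet}
v_2^h(p)\,\p_\nu\mu(p)+\nabla v_2^h(p)\cdot\big(\p_\nu\Phi(p)-\nu(p)\big)=0.
\end{equation}
The vectors $(v_2^h(p),\nabla v_2^h(p))$ fill $\R^{1+n}$. Indeed, the value and the tangential gradient are arbitrary. Moreover, if $h\ge0$ vanishes near $p$ and $h\not\equiv0$, then $\p_\nu v_2^h(p)\ne0$ by Hopf's lemma. Thus \eqref{eq:jet} gives $\p_\nu\mu=0$ and $\p_\nu\Phi=\nu$ on $\Sigma'$.

Now take $v=1$ and $v=x_i$ in \eqref{eq:conj}. The functions $\mu-1$ and $\mu\Phi_i-x_i$ are annihilated by $L_1$ and have zero Cauchy data on $\Sigma'$. They vanish by unique continuation. Hence $\mu=1$, $\Phi=\mathrm{id}$ and $a_1=\vartheta a_2$, where $\vartheta=\tr a_1/\tr a_2$ is smooth and positive.
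\end{proof}

\subsection{Determination up to a gauge}
Let $F_1,F_2$ be elliptic operators. We call a nonempty convex set $\cK\subset\cD_{f_1}\cap\cD_{f_2}$ a \emph{test set} if, for all $\varphi\in\cK$ and $h\in C_c^\infty(\Sigma)$, we have $\varphi+\eps h\in\cK$ when $|\eps|$ is small.

\begin{proposition}\label{prop:gauge}
Suppose that \eqref{eq:same} holds for all $\varphi$ in a test set $\cK$. Then
\begin{equation}\label{eq:parallel}
DF_1(D^2u^{(1)}_\varphi)=c_\varphi\,DF_2(D^2u^{(2)}_\varphi)\quad\text{in }\Omega,\qquad c_\varphi>0,
\end{equation}
for all $\varphi\in\cK$. The function $w=u^{(1)}_\varphi-u^{(2)}_\varphi$ does not depend on $\varphi\in\cK$. It satisfies $w=0$ on $\p\Omega$ and $\p_\nu w=0$ on $\Sigma$.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:same} in the directions $h\in C_c^\infty(\Sigma)$ gives \eqref{eq:linsame} for $a_j=DF_j(D^2u^{(j)}_\varphi)$. Proposition~\ref{prop:conformal} yields \eqref{eq:parallel}.

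Let $\varphi_s=(1-s)\varphi_0+s\varphi_1$ be a segment in $\cK$. By \eqref{eq:parallel}, the functions $\p_su^{(j)}_{\varphi_s}$, $j=1,2$, solve the same linear equation. Both have boundary value $\varphi_1-\varphi_0$, so they are equal. Hence $w$ is constant along the segment. Its boundary values follow from \eqref{eq:main} and \eqref{eq:same}.
\end{proof}

\section{The second linearization}\label{sec:second}

\subsection{Spanning Hessians}
We need a partial data form of the spanning property in \cite[Section~4]{LLW}. The duality proof is known; see \cite[Section~2]{OAI}, where it is traced to Malgrange, and \cite[Lemma~2.1]{Lin2}.

\begin{lemma}\label{lem:span}
Let $a\in C^\infty(\oO;\cS)$ be positive definite, let $v^h$ solve $a:D^2v=0$ with boundary value $h$, and let $x_0\in\Omega$. Then
\[
\{D^2v^h(x_0):\ h\in C_c^\infty(\Sigma)\}=\{H\in\cS:\ a(x_0):H=0\}.
\]
\end{lemma}

\begin{proof}
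Let $P\in\cS$ be orthogonal to the space on the left. We must show that $P$ is a multiple of $a(x_0)$. Enlarge $\Omega$ to a smooth domain $\widetilde\Omega$ by pushing the boundary outward over a compact part of $\Sigma$, and extend $a$ smoothly as a positive definite matrix. Let $G$ be the inverse of $L=a:D^2$ on $\widetilde\Omega$ with zero Dirichlet data. Define a distribution by
\[
Z(\psi)=P:D^2(G\psi)(x_0),\qquad \psi\in C_c^\infty(\widetilde\Omega).
\]
Then $Z(L\psi)=P:D^2\psi(x_0)$, so the transpose $L^t$ annihilates $Z$ away from $x_0$.

If $\psi$ is supported in $\widetilde\Omega\setminus\oO$, then $G\psi|_\Omega$ is one of the functions $v^h$, and $Z(\psi)=0$. The set $\widetilde\Omega\setminus\{x_0\}$ is connected, so elliptic regularity and unique continuation give $\supp Z\subset\{x_0\}$. By ellipticity, $L^t$ raises the order of a nonzero distribution supported at a point by exactly two. Hence $Z=c\,\delta_{x_0}$ and $P=c\,a(x_0)$.
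\end{proof}

\subsection{Rotating the Hessian}
Write $[X,Y]=XY-YX$. Let $F$ be invariant and $K$ skew symmetric, and put $M_s=e^{sK}Me^{-sK}$. Differentiating $F(M_s)=F(M)$ and $DF(M_s)=e^{sK}DF(M)e^{-sK}$ at $s=0$ gives
\begin{equation}\label{eq:inv}
DF(M):[K,M]=0,\qquad D^2F(M)\big([K,M]\big)=[K,DF(M)].
\end{equation}
Here $D^2F(M)$ is regarded as a linear map of $\cS$. The first identity holds for all $K$, and so $[DF(M),M]=0$.

\begin{proposition}\label{prop:rotation}
In Proposition~\ref{prop:gauge}, assume that $F_1$ and $F_2$ are invariant. Define the open set
\[
U=\{x\in\Omega:\ D^2w(x)\text{ is not scalar}\}.
\]
\begin{enumerate}[label={\rm(\roman*)}]
\item The matrix $DF_j(D^2u^{(j)}_\varphi(x))$ is scalar for all $x\in U$, $\varphi\in\cK$ and $j=1,2$.
\item If $\nabla\Delta w=0$ in $U$, and in particular if $U$ is empty, then $w=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
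(i) Fix $x\in U$ and put
\[
N=D^2w(x),\qquad M_\varphi=D^2u^{(2)}_\varphi(x),\qquad A_\varphi=DF_2(M_\varphi).
\]
The matrix $A_\varphi$ commutes with $M_\varphi$. By \eqref{eq:parallel} and the invariance of $F_1$, it also commutes with $M_\varphi+N$. Therefore
\begin{equation}\label{eq:comm}
[A_\varphi,N]=0\qquad\text{for all }\varphi\in\cK .
\end{equation}

Fix $\varphi\in\cK$ and a skew symmetric $K$. By \eqref{eq:inv} and Lemma~\ref{lem:span}, there is $h\in C_c^\infty(\Sigma)$ with
\[
\p_\eps|_{\eps=0}M_{\varphi+\eps h}=[K,M_\varphi].
\]
Since $N$ does not depend on the boundary value, differentiating \eqref{eq:comm} in this direction and using \eqref{eq:inv} gives
\[
\big[[K,A_\varphi],N\big]=0.
\]
Choose an orthonormal basis in which $A_\varphi=\operatorname{diag}(\alpha_i)$ and $N=\operatorname{diag}(N_i)$. The $(i,k)$ entry of this identity is $K_{ik}(\alpha_i-\alpha_k)(N_i-N_k)=0$. As $K$ is arbitrary, $\alpha_i=\alpha_k$ whenever $N_i\ne N_k$.

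We may assume that $N_1\ne N_2$. Then $\alpha_1=\alpha_2$. Every $N_k$ differs from $N_1$ or from $N_2$, so $\alpha_k=\alpha_1$ for all $k$. This proves (i) for $j=2$, and \eqref{eq:parallel} gives it for $j=1$.

(ii) In the open set $\Omega\setminus\overline U$ we have $D^2w=sI$ for a smooth function $s$. Given $k$, choose $i\ne k$. Then $\p_ks=\p_k\p_i^2w=\p_i(\p_i\p_kw)=0$. Thus $\nabla\Delta w=0$ on the dense set $U\cup(\Omega\setminus\overline U)$, and $\Delta w$ is constant in $\Omega$. Since $w=0$ on $\p\Omega$, a nonzero constant would give $\p_\nu w\ne0$ at every boundary point by Hopf's lemma. Hence $\Delta w=0$ and $w=0$.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

\subsection{Small perturbations of one solution}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(i) The given data form a test set. Let $w$ and $U$ be as in Proposition~\ref{prop:rotation}. We claim that $\nabla f_j=0$ in $U$ for $j=1,2$.

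Suppose that $\p_ef_j(x_0)\ne0$ for some $x_0\in U$ and $e\in\R^n$. Put $A=DF_j(D^2u^{(j)}_\phi(x_0))$. By Lemma~\ref{lem:span}, there are $h_1,\dots,h_m\in C_c^\infty(\Sigma)$, with $m=\dim\cS-1$, whose linearized solutions have Hessians at $x_0$ forming a basis of $A^\perp$. Consider the $C^1$ map
\[
(r,\eps_1,\dots,\eps_m)\longmapsto D^2u^{(j)}_{\phi+\sum\eps_ih_i}(x_0+re)\in\cS .
\]
At the origin its $\eps$-derivatives span $A^\perp$, and the inner product of its $r$-derivative with $A$ is $\p_ef_j(x_0)\ne0$. So it maps every small neighborhood of the origin onto a set containing a ball. By Proposition~\ref{prop:rotation}(i), $DF_j$ is scalar on this ball. Then $F_j$ is a function of the trace there, contrary to the hypothesis. This proves the claim.

In $U$ we have $DF_j(D^2u^{(j)}_\phi)=c_jI$ with $c_j>0$. Differentiating the equation in $x$ gives $c_j\nabla\Delta u^{(j)}_\phi=\nabla f_j=0$. Hence $\nabla\Delta w=0$ in $U$, and $w=0$ by Proposition~\ref{prop:rotation}(ii).

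(ii) Let $F(M)=\Theta(\tr M)$ near $M_0$. Then $\Theta'>0$. Choose $0\ne w\in C_c^\infty(\Omega)$ small in $C^2$ and put
\[
\phi=\tfrac12M_0x\cdot x\big|_{\p\Omega},\qquad f_2=\Theta(\tr M_0),\qquad f_1=\Theta(\tr M_0+\Delta w).
\]
For $\varphi$ near $\phi$, the Hessian of $u^{(2)}_\varphi$ is close to $M_0$, and so $\Delta u^{(2)}_\varphi=\tr M_0$. It follows that $u^{(1)}_\varphi=u^{(2)}_\varphi+w$. The DN maps agree near $\phi$, while $f_1\ne f_2$.
\end{proof}

\subsection{The Caffarelli--Nirenberg--Spruck class}
Assumption~\ref{ass:CNS} allows $F$ to be a function of the trace on part of $\cA$. In view of Theorem~\ref{thm:local}(ii), we must then use boundary data that drive the Hessian out of that part.

\begin{lemma}\label{lem:large}
Let Assumption~\ref{ass:CNS} hold, let $f$ be an admissible source, and let $B\Subset\Omega$ be an open ball. Let $\phi$ and $q$ be as in Theorem~\ref{thm:main}.
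\begin{enumerate}[label={\rm(\roman*)}]
\item The norms $\|D^2u_{\phi+tq}\|_{L^\infty(B)}$, $t\ge0$, are unbounded.
\item If $n=2$ or $\Gamma=\Gamma_+$, the norms $\|D^2u_{\phi+h}\|_{L^\infty(B)}$, $h\in C_c^\infty(\Sigma)$, are unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t>0$. By Lemma~\ref{lem:concave}(i), $u_\phi+tq$ is an admissible subsolution, so it lies below $u_{\phi+tq}$. At an interior maximum of $u_{\phi+tq}-tq$ we would have $tD^2q\ge D^2u_{\phi+tq}$, and hence $tD^2q\in\cA$. This is false. Therefore
\[
\min_{\oO}u_\phi\le u_{\phi+tq}-tq\le\max_{\p\Omega}\phi ,
\]
and $t^{-1}u_{\phi+tq}\to q$ uniformly as $t\to\infty$. If the Hessians were bounded on $B$, then $q$ would be affine on $B$, a contradiction.

(ii) Suppose that the norms are bounded. We distinguish two cases.

\emph{Case 1: $\Gamma=\Gamma_+$.} The solutions are convex, and $\Omega$ is strictly convex by Assumption~\ref{ass:CNS}(iv). Fix $p\in\Sigma$. Choose $h_k\in C_c^\infty(\Sigma)$ with $0\le h_k\le1$, $h_k(p)=1$ and supports shrinking to $p$. Put $z_k=k^{-1}u_{\phi-kh_k}$.

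For $y\in\p\Omega\setminus\{p\}$, let $\ell_y$ be the affine function that vanishes on the tangent hyperplane at $y$ and equals $-1$ at $p$. It is nonpositive on $\oO$. Given $\eps>0$, we have $(1+\eps)\ell_y\le-h_k$ on $\p\Omega$ for large $k$. Comparison with the solution $u_\phi+k(1+\eps)\ell_y$ gives
\[
\liminf_{k\to\infty}z_k\ge\ell_y\quad\text{in }\Omega.
\]
Each $x\in\Omega$ lies on a unique chord $[p,y(x)]$. Since $z_k(p)\to-1$ and $z_k(y(x))\to0$, convexity gives $\limsup z_k(x)\le\ell_{y(x)}(x)$. Thus $z_k$ converges pointwise in $\Omega$ to
\[
V(x)=\ell_{y(x)}(x)=\max_y\ell_y(x).
\]
As $D^2z_k\to0$ uniformly on $B$, the function $V$ is affine on $B$. For $x\in B$ it majorizes $\ell_{y(x)}$ and touches it at $x$, so $V=\ell_{y(x)}$ on $B$. By strict convexity, $y(x)$ is the same point for all $x\in B$. This is impossible, since $B$ is not contained in a line.

\emph{Case 2: $n=2$ and $\Gamma\ne\Gamma_+$.} The open symmetric cone $\Gamma$ lies in $\{\lambda_1+\lambda_2>0\}$, so it contains $(1,-\eps)$ for some $\eps>0$. Lemma~\ref{lem:concave}(i) gives
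\[
DF(M)e\cdot e>\eps\,DF(M)e'\cdot e'
\]
for all $M\in\cA$ and all orthonormal pairs $e,e'$. Fix $h\in C_c^\infty(\Sigma)$ that is not the restriction of an affine function to $\p\Omega$, and put $z_k=k^{-1}(u_{\phi+kh}-u_\phi)$. By \eqref{eq:mean},
\[
a_k:D^2z_k=0\ \text{ in }\Omega,\qquad z_k=h\ \text{ on }\p\Omega,
\]
where the ratio of the eigenvalues of $a_k$ is at most $1/\eps$. The global H\"older estimate and the planar interior gradient H\"older estimate \cite[Corollary~9.29 and Theorem~12.4]{GT} are uniform in $k$. Hence a subsequence converges in $C(\oO)$ and in $C^1_{\rm loc}(\Omega)$ to a function $z$.

The equation implies $|D^2z_k|^2\le-C\det D^2z_k$, with $C$ independent of $k$. So the maps $(\p_1z_k,-\p_2z_k)$ are quasiregular with uniformly bounded distortion. Their locally uniform limit is quasiregular, and by Stoilow factorization it is constant or has discrete fibers \cite[Chapter~5]{AIM}. It is constant on $B$, because $D^2z_k\to0$ there. Thus $z$ is affine on $\oO$, contrary to the choice of $h$.
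\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from (ii). Each of the two families of data in (ii) is a test set $\cK$. Let $w$ and $U$ be as in Proposition~\ref{prop:rotation}. For $x\in U$ and $\varphi\in\cK$, the matrix $M=D^2u^{(2)}_\varphi(x)$ satisfies $F(M)=f_2(x)$, and $DF(M)$ is scalar. Lemma~\ref{lem:concave}(ii) gives
\[
\sup_{\varphi\in\cK}\ \sup_U|D^2u^{(2)}_\varphi|<\infty.
\]
By Lemma~\ref{lem:large}, the open set $U$ contains no ball, so it is empty. Proposition~\ref{prop:rotation}(ii) gives $w=0$, and hence $f_1=f_2$.

For (iii), write $F(M)=\Theta(\tr M)$. The function $\Theta$ is smooth on $(0,\infty)$, has positive derivative and tends to infinity. If some $N\in\p\cA$ had positive trace, Assumption~\ref{ass:CNS}(ii) would give $\Theta(t\tr N)\le\overline f$ for all $t>0$, which is false. Thus $\cA=\{\tr M>0\}$, and the equation is $\Delta u=\Theta^{-1}(f)$. For small $0\ne w\in C_c^\infty(\Omega)$, the source $\Theta(\Theta^{-1}(f)+\Delta w)$ is admissible, differs from $f$ and has the same DN map.
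\end{proof}

\subsection{Operators without symmetry}
The following lemma replaces the rotation argument.

\begin{lemma}\label{lem:sign}
Let $a\in C(\oO;\cS)$ be positive definite. Let $w\in C^\infty(\oO)$ satisfy $w=0$ and $\nabla w=0$ on $\p\Omega$. Suppose that $D^2w(x)=0$ at every $x\in\Omega$ where $a(x):D^2w(x)=0$. Then $w=0$.
\end{lemma}

\begin{proof}
Put $s=a:D^2w$ and $E=\{x\in\Omega:s(x)>0\}$. Define a bounded matrix field on $\R^n$ by $H=D^2w$ in $E$ and $H=0$ elsewhere. We first show that
\begin{equation}\label{eq:curl}
\p_kH_{ij}=\p_jH_{ik}\quad\text{in the sense of distributions on }\R^n .
\end{equation}

A segment in $\Omega$ joining $E$ to its complement contains a zero of $s$, and hence a zero of $D^2w$. It follows that $H$ is locally Lipschitz in $\Omega$. Its derivative is $D^3w$ in $E$ and vanishes almost everywhere in $\Omega\setminus E$. So \eqref{eq:curl} holds in $\Omega$.

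Since $\nabla w=0$ on $\p\Omega$, we have $D^2w=(\p_\nu^2w)\,\nu\otimes\nu$ there. Thus $|H_{ij}\p_kd-H_{ik}\p_jd|\le Cd$ near the boundary. Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Put $H^\eps=\eta(d/\eps)H$ in $\Omega$, extended by zero. Then
\[
\p_kH^\eps_{ij}-\p_jH^\eps_{ik}=\eps^{-1}\eta'(d/\eps)\big(H_{ij}\p_kd-H_{ik}\p_jd\big).
\]
The right side is uniformly bounded and supported in a set of measure $O(\eps)$. Letting $\eps\to0$ proves \eqref{eq:curl}.

Since $H$ is symmetric, two applications of the Poincar\'e lemma give $W\in C^{1,1}_{\rm loc}(\R^n)$ with $D^2W=H$. The exterior of a large ball is connected because $n\ge2$, so $W$ is affine there. After subtracting this affine function, $W$ has compact support.

Extend $a$ by $I$ outside $\oO$. Then $a:D^2W\ge0$ almost everywhere, and $W$ attains its maximum over $\R^n$. By the strong maximum principle \cite[Theorem~9.6]{GT}, $W=0$. Hence $E$ is empty. The same argument for $-w$ gives $s=0$. Therefore $D^2w=0$ and $w=0$.
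\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The function $w=u^{(1)}_\phi-u^{(2)}_\phi$ has zero Cauchy data on $\p\Omega$. By \eqref{eq:mean}, $\overline a:D^2w=f_1-f_2$. By Proposition~\ref{prop:conformal}, $DF(D^2u^{(1)}_\phi)$ is a positive multiple of $DF(D^2u^{(2)}_\phi)$. Condition \eqref{eq:gauss} therefore gives $D^2w=0$ wherever $f_1=f_2$. Lemma~\ref{lem:sign} yields $w=0$, and so $f_1=f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}{\rm(i)}]
We first show that, for every source $f$ and every $x_0\in\Omega$,
\begin{equation}\label{eq:reach}
\{D^2u_\varphi(x_0):\ \varphi\in C^\infty(\p\Omega)\}=\{M\in\cS:\ F(M)=f(x_0)\}.
\end{equation}
By uniform ellipticity, each level set of $F$ is a smooth graph over the trace free matrices. Given a trace free $P$, let $M_P\in P+\R I$ satisfy $F(M_P)=0$. Put $q_P=\frac12M_Px\cdot x$, and let $u_P$ be the solution with boundary value $q_P$. The function $z=u_P-q_P$ vanishes on $\p\Omega$ and solves $F(M_P+D^2z)=f$.

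The operator $F(M_P+\cdot)$ is concave, vanishes at $0$ and has the same ellipticity constants as $F$. The maximum principle and the interior estimates in \cite[Theorems~6.6 and~8.1]{CC} bound $|D^2z(x_0)|$ independently of $P$. Thus the continuous map sending $P$ to the trace free part of $D^2u_P(x_0)$ differs from the identity by a bounded map. It is surjective by Brouwer's fixed point theorem. This proves \eqref{eq:reach}.

Let $w$ be given by Proposition~\ref{prop:gauge}, with $\Sigma=\p\Omega$ and $\cK=C^\infty(\p\Omega)$. Suppose that $f_1(x_0)=f_2(x_0)=c$ at some $x_0\in\Omega$, and put $N=D^2w(x_0)$. Applying \eqref{eq:reach} to both sources gives $\{F=c\}+N=\{F=c\}$. For $M$ in this level set, the concave function $t\mapsto F(M+tN)$ equals $c$ at all integers, so it is constant. The hypothesis forces $N=0$. Now \eqref{eq:mean} and Lemma~\ref{lem:sign} give $w=0$, and so $f_1=f_2$.
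\end{proof}

\section{A counterexample}\label{sec:counter}

\begin{lemma}\label{lem:w}
For every $n\ge2$ there are real functions $0\ne w\in C_c^\infty(\R^n)$ and $\theta\in C^\infty(\R^n)$ such that $\p_1^2w=\theta\,\Delta w$.
\end{lemma}

\begin{proof}
We construct $w$ so that $\Delta w$ changes sign only across the unit sphere, and $\p_1^2w$ vanishes on that sphere. Write $x=(x_1,x')=r\omega$ with $|\omega|=1$, and set
\[
P=x_1^4+\frac3{n+1}|x'|^4,\qquad H=P-\frac3{n+2}r^4 .
\]
Then $\Delta P=12r^2$ and $\p_1^2P=12x_1^2$, and $H$ is a homogeneous harmonic polynomial of degree four. The minimum of $P$ on the unit sphere is $3/(n+4)$. So the minimum of $H$ there is $-m$, where
\begin{equation}\label{eq:room}
m=\frac6{(n+2)(n+4)},\qquad\text{and}\qquad (n+6)m<\frac{12}{n+2}.
\end{equation}
We look for $w=A(r)+b(r)H(x)$. With $p=r^{n-1}A'$,
\begin{equation}\label{eq:lap}
r^{n-1}\Delta w=p'(r)+r^{-4}\big(r^{n+7}b'\big)'H(\omega).
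\end{equation}

\emph{Step 1: the function $b$.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1+\eps]$ and $\chi=1$ on $[1+2\eps,\infty)$. Put
\[
b_0(r)=K\int_r^\infty\chi(s)s^{-n-7}\,ds,
\]
where $K$ is chosen so that $b_0=1$ on $[0,1+\eps]$. Then $K\to n+6$ as $\eps\to0$. By \eqref{eq:room}, we can fix $\eps$ with $Km<12/(n+2)$.

Let $\eta$ be smooth, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For large $\rho$, put $b(r)=b_0(r)\eta(r/\rho)$ and $R=2\rho+1$. The function
\[
e(r)=\max_{|\omega|=1}\ r^{-4}\big(r^{n+7}b'\big)'H(\omega)
\]
is continuous, nonnegative and compactly supported in $(1,R)$. For $r\le\rho$ we have $(r^{n+7}b')'=-K\chi'$, so $e\le Km\chi'$. On $[\rho,2\rho]$ we have $e=O(\rho^{-5})$. We fix $\rho$ so large that
\begin{equation}\label{eq:budget}
\int_1^Re(r)\,dr<\frac{12}{n+2}.
\end{equation}

\emph{Step 2: the function $A$.} By \eqref{eq:budget}, there is a smooth function $p$ on $[0,\infty)$ such that
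\begin{enumerate}[(a)]
\item $p=r^n$ near $0$, and $p'>0$ on $(0,1)$;
\item $p(1)=12/(n+2)$, $p'(1)=0$ and $p''(1)<0$;
\item $p'<-e$ on $(1,R)$;
\item $p=\exp(-1/(R-r))$ for $r<R$ close to $R$, and $p=0$ for $r\ge R$.
\end{enumerate}
Put $A(r)=-\int_r^\infty s^{1-n}p(s)\,ds$. Then $w$ is smooth on $\R^n$ and vanishes for $r\ge R$. By \eqref{eq:lap}, $\Delta w>0$ for $r<1$ and $\Delta w<0$ for $1<r<R$. On these two sets we define $\theta=\p_1^2w/\Delta w$.

\emph{Step 3: smoothness of $\theta$.} Near $r=1$ we have $w=P+E(r)$, where $E=A-3r^4/(n+2)$. By (b), $E'(1)=0$. On the unit sphere, therefore,
\[
\p_1^2w=\big(12+E''(1)\big)x_1^2=x_1^2\,\Delta w=0 .
\]
Near that sphere $\Delta w=r^{1-n}p'(r)$, which has a simple zero at $r=1$. Hence $\theta$ extends smoothly across $r=1$.

For $r<R$ close to $R$ we have $w=A(r)$, and (d) gives
\[
\theta=\omega_1^2+(1-n\omega_1^2)\frac{p}{rp'}=\omega_1^2-(1-n\omega_1^2)\frac{(R-r)^2}{r}.
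\]
The last expression extends $\theta$ smoothly to $r\ge R$, where $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}{\rm(ii)}]
After a translation and a dilation, the function $w$ of Lemma~\ref{lem:w} is supported in $\Omega$. Fix $L>\max\{1,3\max_{\oO}|\theta|\}$. Write $\langle t\rangle=\sqrt{1+t^2}$ and put
\[
\sigma(y)=2y+\langle y\rangle,\qquad \beta(y)=L\langle y\rangle,\qquad
\Psi(t,y)=\sigma(y)+\frac1{2L}\big\langle t-\beta(y)\big\rangle .
\]
We have $\frac12\le\p_y\Psi\le\frac72$ and $|\p_t\Psi|\le\frac12$. Hence
\begin{equation}\label{eq:defF}
F(M)=y\quad\Longleftrightarrow\quad\tr M=\Psi(M_{11},y)
\end{equation}
defines a real analytic function $F$ on $\cS$. It is uniformly elliptic, since
\[
DF=(\p_y\Psi)^{-1}\big(I-\p_t\Psi\;e_1\otimes e_1\big).
\]
The representation
\[
\Psi(t,y)=\max_{|k|\le1}\Big(2y+\big(1-\tfrac k2\big)\langle y\rangle+\frac{kt+\sqrt{1-k^2}}{2L}\Big)
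\]
shows that $\Psi$ is convex. So the hypograph $\{(M,y):\Psi(M_{11},y)\le\tr M\}$ of $F$ is convex, and $F$ is concave. As $\p_t^2\Psi>0$, no open piece of a level set lies in a hyperplane.

Let $G=\beta\circ\sigma^{-1}$. Then $G'(\sigma(y))=L\tau/(2+\tau)$ with $\tau=y/\langle y\rangle$. Thus $G''>0$, and $G'$ maps $\R$ onto $(-L,L/3)$. For each $x\in\oO$, the equation
\[
\int_0^1G'\big(z+s\Delta w(x)\big)\,ds=\theta(x)
\]
therefore has a unique solution $z=z(x)$, which is smooth in $x$. Define
\[
f_2=\sigma^{-1}(z),\qquad f_1=\sigma^{-1}(z+\Delta w).
\]
Then $0\ne f_1-f_2\in C_c^\infty(\Omega)$, and
\[
\sigma(f_1)-\sigma(f_2)=\Delta w,\qquad \beta(f_1)-\beta(f_2)=\theta\,\Delta w=\p_1^2w .
\]
Substitution in \eqref{eq:defF} gives, for all $M\in\cS$ and $x\in\oO$,
\[
F\big(M+D^2w(x)\big)=f_1(x)\quad\Longleftrightarrow\quad F(M)=f_2(x).
\]
Hence $u^{(1)}_\varphi=u^{(2)}_\varphi+w$ for every $\varphi\in C^\infty(\p\Omega)$. Since $w$ vanishes near $\p\Omega$, the DN maps coincide. Adding the same large constant to $F$, $f_1$ and $f_2$ makes both sources positive.
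\end{proof}

\end{document}
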